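\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,esint}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\id}{\mathrm{id}}
\newcommand{\On}{\mathrm O(n)}
\newcommand{\SO}{\mathrm{SO}(n)}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\sR}{\mathscr R}
\newcommand{\sL}{\mathscr L}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
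\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Div}{div}

\title[From nonlinear peridynamics to linear elasticity]{Uniform nonlocal rigidity and the passage from nonlinear peridynamics to classical linear elasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine exactly when nonlinear bond-based peridynamics converges to classical linear elasticity as the load $\eps$ and the interaction range vanish together. Every radial nonincreasing kernel has an explicit critical strain. For a clamped body, minimizers converge to the Navier solution for all data if and only if $\eps$ is small compared with this strain. The condition reads $\eps^2\ll\delta$ for horizon $\delta$, and $\eps\ll1-s$ for fractional kernels of order $s$. Above the threshold the $\Gamma$-limit is a material that cannot bear compression. At $\eps^2\sim\delta$ we obtain bounds of Griffith type. The main tool is a nonlocal geometric rigidity inequality whose constant does not depend on the kernel.
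\end{abstract}

\maketitle

\section{Introduction}

Let $v:\Omega\to\R^n$ be a deformation of a domain $\Omega\subset\R^n$. The bond joining $x$ to $y$ undergoes the microstrain
\[
\e[v](x,y):=|D[v](x,y)|-1,\qquad D[v](x,y):=\frac{v(x)-v(y)}{|x-y|}.
\]
All microstrains vanish exactly when $v$ lies in the set $\sR$ of rigid motions $Ax+b$ with $A\in\On$. In Silling's bond-based peridynamics \cite{Silling} the stored energy is
\begin{equation}\label{eq:energy}
\int_\Omega\int_\Omega\gamma(x-y)\,W(\e[v](x,y))\dd y\dd x ,
\end{equation}
where $\gamma$ is a radial probability density and $W(t)\approx\frac\mu2t^2$ near $0$.

The model is tied to classical mechanics by a formal computation. Let $v=\id+\eps u$ with $u$ smooth, let $\eps\to0$, and let $\gamma$ concentrate at the origin. Then \eqref{eq:energy} divided by $\eps^2$ tends to the Navier energy $\int_\Omega Q(\nabla^su)$, where $\nabla^su=\sym\nabla u$ and
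\[
Q(S):=\frac\mu2\fint_{\mathbb S^{n-1}}(\xi\cdot S\xi)^2\dd\xi=\frac{\mu}{2n(n+2)}\big(2|S|^2+(\tr S)^2\big).
\]
For minimizers, however, the two limits do not commute. At a fixed kernel, Scott \cite{Scott} proved a nonlocal rigidity inequality and used it to show that minimizers converge to those of linearized peridynamics as $\eps\to0$. The linearized model localizes to the Navier energy by a theorem of Mengesha and Du \cite{MD}. In the opposite order, Mengesha and Scott \cite{MS} found a local energy that vanishes on every $1$-Lipschitz map. The cause is folding. The map $(|x_1|,x_2,\dots,x_n)$ strains only the bonds that cross a hyperplane, and so it costs nothing in the local limit. For the same reason the rigidity constants of \cite{Scott} degenerate under localization.

In applications both parameters are small and positive, and neither iterated limit says whether linear elasticity is then a valid approximation. In this work we give a necessary and sufficient condition for its validity.

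The condition is suggested by the following construction. Call two parallel folds at distance $\tau$ a \emph{pleat} of width $\tau$. Pleats spaced $\tau/\eps$ apart absorb a compressive strain of order $\eps$, and they relieve the bonds shorter than $\tau$. Their cost per unit volume is of order $\eps Y(\tau)$, where
\begin{equation}\label{eq:Y}
Y(\tau):=\int_{\R^n}\min\Big\{\frac{|z|}{\tau},\frac{\tau}{|z|}\Big\}\gamma(z)\dd z .
\end{equation}
They compete with the elastic energy $\eps^2$ if $Y(\tau)\lesssim\eps$, and they fit in a body of unit size if $\tau\lesssim\eps$. We therefore define the \emph{critical strain} of bonds of length $r$ as
\begin{equation}\label{eq:kappa}
\kappa(r):=\min_{\tau\ge r}\big(\tau+Y(\tau)\big).
\end{equation}
We prove that linear elasticity is the limit if and only if $\eps\ll\kappa(|z|)$ for all but a vanishing $\gamma$-fraction of the bonds $z$.

The main task is to show that no deformation does better than the pleats. This is the content of a rigidity inequality with weight $\kappa$. To prove it we count the balls of each radius $\tau$ on which $v$ is far from rigid. Bonds shorter than $\tau$ detect such a ball through the area of its folds. Longer bonds detect it because folds can only shorten the material, so that the effects of different folds cannot cancel. These two mechanisms give the two entries of the minimum in \eqref{eq:Y}.

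\section{Setup and main results}

Throughout, $n\ge2$ and $\Omega$ is a bounded Lipschitz domain. We choose the unit of length so that $\operatorname{diam}\Omega=1$. Matrices carry the Frobenius norm, and we omit the target from the notation for function spaces. We write $\gamma(z)=|z|^2\rho(z)$ and assume that
\begin{equation}\label{K}
\rho\ge0\text{ is radial, nonincreasing and zero outside }B(0,1),\qquad \int_{\R^n}\gamma=1. \tag{K}
\end{equation}
Nothing else is assumed about the singularity of $\rho$. Set
\[
E_\rho(v):=\int_\Omega\int_\Omega\gamma(x-y)\,|\e[v](x,y)|^2\dd y\dd x .
\]
Our first main result is the following.

\begin{theorem}\label{thm:rigidity}
Let $\Omega'\Subset\Omega$ be open. There is a constant $C=C(n,\Omega,\Omega')$ such that, for every $\rho$ satisfying \eqref{K}, every $v\in L^2(\Omega)$ and every $\psi\in\sR$,
\[
\int_{\Omega'}\int_{\Omega'}\kappa(|x-y|)\,\gamma(x-y)\,|D[v-\psi](x,y)|^2\dd y\dd x\le C\Big(E_\rho(v)+\|v-\psi\|_{L^2(\Omega)}^2\Big).
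\]
If $v=\psi$ outside $\Omega'$, then moreover $\|v-\psi\|^2_{L^2(\Omega)}\le CE_\rho(v)$.
\end{theorem}

Now fix numbers $\eps_k\to0^+$ and kernels $\rho_k$ that satisfy \eqref{K} and localize:
\[
\lim_{k\to\infty}\int_{|z|>t}\gamma_k(z)\dd z=0\qquad\text{for every }t>0.
\]
Let $Y_k$ and $\kappa_k$ be the associated functions \eqref{eq:Y} and \eqref{eq:kappa}. As in \cite{Scott}, the potential $W:[-1,\infty)\to[0,\infty)$ is measurable and $C^2$ near $0$, with
\[
W(0)=0,\qquad W''(0)=\mu,\qquad W(t)\ge c_0t^2\quad\text{for some }c_0>0 .
\]
We take $W$ to be Borel, and we also assume that it is bounded on $[-1,0]$. This last assumption is used only to construct folded competitors.

The volume constraint is imposed on an open set $\omega\subset\Omega$, and we write $G=\Omega\setminus\overline\omega$. We call $\omega$ a \emph{collar} if $G\Subset\Omega$ is a Lipschitz domain and $\omega=\Omega\setminus\overline G$. Given a Lipschitz map $g:\R^n\to\R^n$, let $L^2_g=\{u\in L^2(\Omega):u=g\text{ a.e.\ on }\omega\}$ and
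\[
\cE_k(u):=\frac1{\eps_k^2}\int_\Omega\int_\Omega\gamma_k(x-y)\,W(\e[\id+\eps_ku](x,y))\dd y\dd x,\qquad
\cN(u):=\int_\Omega Q(\nabla^su)\dd x .
\]
These functionals are set to $+\infty$ outside $L^2_g$ and outside $L^2_g\cap H^1(\Omega)$, respectively. For $\ell\in L^2(\Omega)$ put $\sL(u)=\int_\Omega\ell\cdot u$ and $m_k=\inf(\cE_k-\sL)$. We call $u_k$ \emph{almost minimizers} if $\cE_k(u_k)-\sL(u_k)=m_k+o(1)$.

The limit is governed by the fraction of bonds loaded beyond their critical strain. For $\theta\in[0,1]$ consider the condition
\begin{equation}\label{H}
\lim_{k\to\infty}\int_{\{z\,:\,\kappa_k(|z|)\le\Lambda\eps_k\}}\gamma_k(z)\dd z=\theta\qquad\text{for every }\Lambda>0. \tag{$\mathrm H_\theta$}
\end{equation}
Our second main result is the following characterization.

\begin{theorem}\label{thm:main}
Let $\omega$ be a collar. The following are equivalent.
\begin{enumerate}[\upshape(a)]
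\item Condition \eqref{H} holds with $\theta=0$.
\item For every $g$, the functionals $\cE_k$ $\Gamma$-converge to $\cN$ in $L^2(\Omega)$.
\item For every $g$ and $\ell$, every sequence of almost minimizers converges in $L^2(\Omega)$ to the unique minimizer of $\cN-\sL$.
\end{enumerate}
In this case $m_k\to\min(\cN-\sL)$.
\end{theorem}

The proof uses a compactness theorem that needs no relation between $\eps_k$ and $\rho_k$.

\begin{theorem}\label{thm:compact}
Let $\omega$ be a collar. There is a constant $C$ such that $\|u\|_{L^2(\Omega)}^2\le C(1+\cE_k(u))$ for all $u$ and all large $k$. Every sequence with $\sup_k\cE_k(u_k)<\infty$ is precompact in $L^2(\Omega)$.
\end{theorem}

We also identify the limit beyond the threshold. Call a symmetric matrix field $S\in L^2(\Omega)$ \emph{admissible} for $u\in L^2_g$ if $S=\nabla^sg$ on $\omega$ and $S-\nabla^su$ is positive semidefinite on $\Omega$ in the sense of distributions. Define
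\[
\cT(u):=\inf\Big\{\int_\Omega Q(S)\dd x\ :\ S\text{ is admissible for }u\Big\},
\]
with $\cT=+\infty$ outside $L^2_g$. Clearly $\cT\le\cN$. The functional $\cT$ describes a material that contracts at no cost. It is a linear version of the tension field energy \cite{Pipkin} and, up to a sign, the energy of masonry \cite{GG}.

\begin{theorem}\label{thm:gamma}
Let $\omega$ be a collar or empty, and assume \eqref{H}. Then $\cE_k$ $\Gamma$-converges in $L^2(\Omega)$ to $(1-\theta)\cN+\theta\cT$, with the convention $0\cdot\infty=0$.
\end{theorem}

The two standard localizing families are
\begin{align}
\rho_k(z)&=\delta_k^{-n-2}\rho(z/\delta_k),&&\delta_k\to0^+,\quad\rho\text{ satisfies \eqref{K}},\label{eq:horizon}\\
\rho_k(z)&=\frac{2(1-s_k)}{|\mathbb S^{n-1}|}\,\frac{\one_{B(0,1)}(z)}{|z|^{n+2s_k}},&&s_k\to1^-.\label{eq:fractional}
\end{align}

\begin{corollary}\label{cor:standard}
Let $\omega$ be a collar. Put $\eps_k^*=\sqrt{\delta_k}$ for \eqref{eq:horizon} and $\eps_k^*=1-s_k$ for \eqref{eq:fractional}. The statements of Theorem~\ref{thm:main} hold if and only if $\eps_k/\eps_k^*\to0$. If $\eps_k/\eps_k^*\to\infty$, then almost minimizers converge, along subsequences, to minimizers of $\cT-\sL$.
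\end{corollary}

At the critical horizon, individual pleats survive as discontinuities. For $u$ in the space $SBD$ \cite{ACD}, let $\nabla^s_au$ be the absolutely continuous part of $\nabla^su$, and let $J_u$ be the jump set, with normal $\mathbf n_u$ and jump $[u]$.

\begin{theorem}\label{thm:critical}
Let $\omega$ be a collar or empty, let $\rho_k$ be given by \eqref{eq:horizon}, and let $\delta_k/\eps_k^2\to\lambda\in(0,\infty)$. There are constants $c,C>0$, depending only on $n$, $\rho$ and $W$, with the following properties.
\begin{enumerate}[\upshape(i)]
\item If $u_k\to u$ in $L^2(\Omega)$ and $\sup_k\cE_k(u_k)<\infty$, then $u\in SBD_{loc}(\Omega)$, $[u]=-|[u]|\,\mathbf n_u$ holds $\cH^{n-1}$-a.e.\ on $J_u$, and
\[
\liminf_k\cE_k(u_k)\ge\int_\Omega Q(\nabla^s_au)\dd x+c\lambda\,\cH^{n-1}(J_u).
\]
\item Let $u=u^0-a\one_{\{x\cdot\xi>t\}}\xi$, where $u^0\in L^2_g$ is Lipschitz, $0\le a\in C_c^\infty(G)$, $|\xi|=1$ and $t\in\R$. Then there are $u_k\to u$ in $L^2(\Omega)$ with
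\[
\limsup_k\cE_k(u_k)\le\int_\Omega Q(\nabla^s_au)\dd x+C\lambda\,\cH^{n-1}(\{x\cdot\xi=t\}\cap\supp a).
\]
\end{enumerate}
\end{theorem}

We do not determine the exact $\Gamma$-limit in the critical regimes.

Finally, the collar in Theorem~\ref{thm:main} cannot be omitted. A free boundary lets a part of the body flip over, and this moves the threshold from $\eps^2\ll\delta$ to $\eps\ll\delta$.

\begin{theorem}\label{thm:free}
Let $n\in\{2,3\}$, let $\omega\subset\Omega$ be any nonempty Lipschitz domain, and let $\rho_k$ be given by \eqref{eq:horizon}. If $\eps_k/\delta_k\to0$, then {\upshape(b)} and {\upshape(c)} of Theorem~\ref{thm:main} hold and $m_k\to\min(\cN-\sL)$. If $\eps_k/\delta_k\not\to0$ and $\Omega$ is not contained in the convex hull of $\overline\omega$, then $\liminf_km_k=-\infty$ for $g=0$ and a suitable constant $\ell$.
\end{theorem}

\subsection{Local and nonlocal linearization}

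Dal Maso, Negri and Percivale \cite{DNP} derived linear elasticity from finite elasticity by means of the rigidity theorem of Friesecke, James and M\"uller \cite{FJM}. We use that theorem as well (see \cite{CS} for $q\ne2$). It states that for a bounded Lipschitz domain $V$ and $1<q<\infty$,
\begin{equation}\label{eq:FJM}
\min_{A\in\SO}\|\nabla w-A\|_{L^q(V)}\le C\|\dist(\nabla w,\SO)\|_{L^q(V)}\qquad\text{for all }w\in W^{1,q}(V),
\end{equation}
with $C$ invariant under translations and dilations of $V$. For energies built on a nonlocal gradient, which can distinguish orientations, linearization was obtained from the local theory in \cite{BG,KMS}. Joint small-strain and continuum limits of lattice models \cite{BSV,Schmidt} also rely on a constraint or penalty that preserves orientation. The energy \eqref{eq:energy} is invariant under reflections, and these methods do not apply to it. Rigidity for \eqref{eq:energy} with a fixed kernel is due to Scott \cite{Scott}, who builds on Kohn \cite{Kohn}, and independently to Harutyunyan and Mikayelyan \cite{HM}.

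At a single length scale, \eqref{eq:energy} controls a singularly perturbed energy whose two wells are the components of $\On$. Rigidity for multiwell energies is studied in \cite{CC,CS}, and their linearization in \cite{ADLP,DF}. Lemma~\ref{lem:twowell} and the coercivity estimate in Theorem~\ref{thm:free} adapt a standard argument from this literature; see in particular \cite{ADLP}. That argument does not reach the threshold $\eps^2\ll\delta$. The width $\sqrt\delta$ of a critical pleat agrees with the scaling of lens-shaped elastic inclusions \cite{AKKR,KK}. The main new ingredient here is Proposition~\ref{prop:packing}, which treats all bond lengths together.

Section~\ref{sec:rigidity} contains the proof of Theorem~\ref{thm:rigidity}. Theorems~\ref{thm:main}--\ref{thm:gamma} are proved in Section~\ref{sec:justification}, and the remaining statements in Section~\ref{sec:further}.

\section{Uniform geometric rigidity}\label{sec:rigidity}

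We begin by splitting the kernel into single scales. Let
\[
\rho^r:=c_nr^{-n-2}\one_{B(0,r)},\qquad c_n:=(n+2)/|\mathbb S^{n-1}|,
\]
so that $\int|z|^2\rho^r=1$. By \eqref{K} and the layer-cake formula, $\rho=\int\rho^r\dd\nu(r)$ a.e.\ for a probability measure $\nu$ on $(0,1]$. Put
\[
h(x,y):=|v(x)-v(y)|-|x-y|,\qquad E^r(v;\cA):=\int_\cA\int_\cA\rho^r(x-y)\,h(x,y)^2\dd y\dd x,
\]
and $E^r(v):=E^r(v;\Omega)$. Since $\int|z|^3\rho^r\le r$ and $\int|z|\rho^r\le2/r$, we have
\begin{equation}\label{eq:layer}
E_\rho(v)=\int E^r(v)\dd\nu(r),\qquad Y(\tau)\le2\int\min\Big\{\frac r\tau,\frac\tau r\Big\}\dd\nu(r).
\end{equation}

\subsection{Rigidity at a single scale}

The first lemma is a variant of \cite[Theorem 3.5]{Scott}; see also \cite{HM}. We include a short proof for the quadratic case.

\begin{lemma}\label{lem:ball}
Let $\cA\subset B(x_0,r)$ be measurable with $|\cA|\ge c_1r^n$. For every $v\in L^2(\cA)$ there is $\psi\in\sR$ with
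\[
\int_\cA|v-\psi|^2\le C(n,c_1)\,r^{-n}\int_\cA\int_\cA h^2 .
\]
\end{lemma}

\begin{proof}
By scaling and translation we may assume $r=1$ and $\int_\cA x\dd x=\int_\cA v\dd x=0$. Let $H(x)=\|h(x,\cdot)\|_{L^2(\cA)}$ and $H_0=\|H\|_{L^2(\cA)}$. Averaging $v(x)-v(y)$ over $y$ gives $|v|\le C(1+H)$. Hence $\psi=\id$ works if $H_0\ge1$.

Assume $H_0\le1$, so that $\|v\|_{L^2}\le C$. The matrix $J=\int_\cA y\otimes y\dd y$ satisfies $J\ge cI$. Define $F$ by $FJ=\int_\cA v(y)\otimes y\dd y$. Expanding the squares gives
\[
w(x):=-\frac12J^{-1}\int_\cA\big(|v(x)-v(y)|^2-|x-y|^2\big)\,y\dd y=F^Tv(x)-x-b
\]
for a constant vector $b$, and $|F|+|b|\le C$. The first expression shows that $|w|\le C(H+H^2)$, and the second that $|w|\le C(1+H)$. Hence $|w|\le CH$. Since $\int_\cA w\otimes x\dd x=(F^TF-I)J$, there is $A\in\On$ with $|F-A|\le CH_0$. It follows that $\|A^Tv-x-b\|_{L^2}\le CH_0$.
\end{proof}

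Fix a radial mollifier $\phi\in C_c^\infty(B(0,1/4))$ and let $\phi_r=r^{-n}\phi(\cdot/r)$. For an open set $\cA$ let $\cA_r=\{x\in\cA:\dist(x,\partial\cA)>r\}$. On $\Omega_r$ define
\[
v_r:=\phi_r*v,\qquad d_r:=\dist(\nabla v_r,\On),\qquad a_r:=d_r^2+r^2|\nabla^2v_r|^2+r^{-2}|v-v_r|^2 .
\]

\begin{lemma}\label{lem:moll}
For every open $\cA\subset\Omega$ we have $\int_{\cA_r}a_r\le C(n)E^r(v;\cA)$.
\end{lemma}

\begin{proof}
For $x_0\in\cA_r$, take $\psi$ from Lemma~\ref{lem:ball} on $B=B(x_0,r/2)$. Mollification fixes $\psi$, so Young's inequality gives
\[
\int_{B(x_0,r/4)}a_r\le Cr^{-2}\int_B|v-\psi|^2\le CE^r(v;B).
\]
Sum over a maximal $r/4$-separated set of centers $x_0$.
\end{proof}

\begin{lemma}\label{lem:twowell}
If $B\subset\Omega_r$ is a ball of radius $\tau\ge r$, then there is $\psi\in\sR$ with
\[
\int_B|v-\psi|^2\le C(n)\,\frac{\tau^3}{r}\int_Ba_r .
\]
\end{lemma}

\begin{proof}
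Let $\chi=\min\{1,(\dist(\nabla v_r,\SO)-\frac12)_+\}$. The two components of $\On$ are at distance $2$, so $d_r>\frac12$ wherever $0<\chi<1$. Therefore
\begin{equation}\label{eq:chi}
\begin{gathered}
|\nabla\chi|\le2d_r|\nabla^2v_r|\le a_r/r,\qquad\chi(1-\chi)\le d_r^2,\\
\dist(\nabla v_r,\SO)\le C(d_r+\chi),\qquad\dist(\nabla v_r,\On\setminus\SO)\le C(d_r+1-\chi).
\end{gathered}
\end{equation}
Let $\bar\chi$ be the mean of $\chi$ on $B$. By the Poincar\'e inequality in $L^1$,
\begin{equation}\label{eq:chibar}
|B|\,\bar\chi(1-\bar\chi)=\int_B\chi(1-\chi)+\int_B(\chi-\bar\chi)^2\le C\,\frac\tau r\int_Ba_r .
\end{equation}
So one of $\int_B\chi$ and $\int_B(1-\chi)$ obeys the same bound. Apply \eqref{eq:FJM} to $v_r$ or to a reflection of $v_r$, and then the Poincar\'e inequality. Finally use $|v-v_r|^2\le r^2a_r$.
\end{proof}

\subsection{Counting folded balls}

The next lemma needs only an upper bound on the strain, which folding does not disturb.

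\begin{lemma}\label{lem:tension}
Let $B$ be a ball of radius $R$ and let $Z\in C_c^1(B;\R^n)$. Let $f\ge0$ be a bounded Borel function, vanishing outside $B$, such that $\nabla^sZ\le fI$. Put $\Phi=f*|\cdot|^{1-n}$ and $m=nf-\Div Z\ge0$. Then $|Z|\le C\Phi$ and $\|Z\|_{L^2}\le CR\|f\|_{L^2}$. Moreover, for any disjoint balls $B_i\subset B$,
\[
\sum_i\fint_{B_i}|Z|\,\int_{B_i}m\le CR\,\|f\|_{L^2}^2 .
\]
The constants depend only on $n$.
\end{lemma}

\begin{proof}
For a unit vector $\xi$, integration along a ray gives $(Z(x)\cdot\xi)_+\le\int_0^\infty f(x-t\xi)\dd t$. Integrating over $\xi$ yields $|Z|\le C\Phi$. Young's inequality gives $\|\Phi\|_{L^2(B)}\le CR\|f\|_{L^2}$, and Plancherel's theorem gives $\|\nabla\Phi\|_{L^2}\le C\|f\|_{L^2}$.

For $x\in B_i$ and every $z$ we have $\fint_{B_i}|y-z|^{1-n}\dd y\le C|x-z|^{1-n}$. Hence $\fint_{B_i}|Z|\le C\Phi(x)$ for all $x\in B_i$. Since $m\ge0$, the sum is at most
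\[
C\int_B\Phi m=C\int_B\big(n\Phi f+\nabla\Phi\cdot Z\big)\le CR\|f\|_{L^2}^2 .\qedhere
\]
\end{proof}

We will also use an elementary inequality. If $A\in\On$ and $d=\dist(F,\On)$, then
\begin{equation}\label{eq:trace}
|F-A|^2=|F|^2-n+2\tr(I-A^TF)\le d^2+2\big(nd+\tr(I-A^TF)\big).
\end{equation}

Call a ball $B(x,t)\Subset\Omega$ \emph{folded} if
\[
\fint_{B(x,t)}|v-\psi|>\eta t\qquad\text{for all }\psi\in\sR .
\]
For every $\psi\in\sR$ we have $|\nabla v_t(x)-\nabla\psi|\le Ct^{-1}\fint_{B(x,t)}|v-\psi|$. We can therefore fix $\eta=\eta(n)>0$ so that
\begin{equation}\label{eq:notfolded}
d_t(x)\le\tfrac12\quad\text{whenever }B(x,t)\text{ is not folded.}
\end{equation}
Fix a Lipschitz domain $V$ with $\Omega'\Subset V\Subset\Omega$, and let $10R_0=\min\{\dist(\Omega',\partial V),\dist(V,\partial\Omega)\}$.

\begin{proposition}\label{prop:packing}
Let $r,R\in(0,R_0]$. Let $B_i$ be disjoint folded balls with centers in $V$ and radii $\tau_i\in[r,R_0]$. Then
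\[
\sum_i\tau_i^n\min\Big\{\frac R{\tau_i},\frac{\tau_i}R\Big\}\le C(n)\big(E^R(v)+E^r(v)\big).
\]
\end{proposition}

\begin{proof}
If $\tau_i\ge R$, then Lemma~\ref{lem:twowell} at scale $R$ gives $\tau_i^{n-1}R\le C\int_{B_i}a_R$. By Lemma~\ref{lem:moll} these balls contribute at most $CE^R(v)$. Let $\eta_1=\eta_1(n)>0$ be small. The balls with $\int_{B_i}a_r\ge\eta_1\tau_i^n$ contribute at most $CE^r(v)$. We may thus assume that
\[
\tau_i<R\quad\text{and}\quad\int_{B_i}a_r<\eta_1\tau_i^n\qquad\text{for all }i.
\]
Then $\fint_{B_i}|v-v_r|\le C\eta_1^{1/2}\tau_i$. For small $\eta_1$ it follows that, for all $\psi\in\sR$ and $A\in\On$,
\begin{equation}\label{eq:far}
\fint_{B_i}|v_r-\psi|\ge\frac\eta2\tau_i,\qquad\int_{B_i}|\nabla v_r-A|^2\ge c(n)\tau_i^n .
\end{equation}
The second bound follows from the first by the Poincar\'e inequality.

Take a maximal $R$-separated set of points $x_0\in V$. Each $B_i$ lies in one of the balls $B(x_0,2R)$, and the balls $B^*=B(x_0,3R)\subset\Omega_R$ have bounded overlap. Fix $x_0$. Lemma~\ref{lem:twowell} provides $\psi(x)=Ax+b$ in $\sR$ with $\int_{B^*}|v-\psi|^2\le CR^2\int_{B^*}a_R$. Choose $\zeta\in C_c^\infty(B^*;[0,1])$ with $\zeta=1$ on $B(x_0,2R)$ and $|\nabla\zeta|\le C/R$. Set
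\[
Z:=\zeta A^T(v_r-\psi),\qquad f:=\zeta d_r+|\nabla\zeta|\,|v_r-\psi| .
\]
For unit $\xi$ we have $\xi\cdot(A^T\nabla v_r-I)\xi\le|\nabla v_r\,\xi|-1\le d_r$. Thus $\nabla^sZ\le fI$. Since $r\le R$, we also have $\|f\|_{L^2}^2\le C\int_{B^*}(a_r+a_R)$.

On $B(x_0,2R)$ the function $m$ of Lemma~\ref{lem:tension} equals $nd_r+\tr(I-A^T\nabla v_r)$. For each $B_i\subset B(x_0,2R)$, the bounds \eqref{eq:trace} and \eqref{eq:far} give $\int_{B_i}m\ge c\tau_i^n$, provided $\eta_1$ is small. They also give $\fint_{B_i}|Z|\ge\eta\tau_i/2$. Lemma~\ref{lem:tension} now yields
\[
\sum_{B_i\subset B(x_0,2R)}\tau_i^{n+1}\le CR\int_{B^*}(a_r+a_R).
\]
Sum over $x_0$ and use Lemma~\ref{lem:moll}.
\end{proof}

\subsection{Rigidity for general kernels}

Write $[U]_r^2:=\int_{\Omega'}\int_{\Omega'}\rho^r(x-y)|U(x)-U(y)|^2\dd y\dd x$.

\begin{proposition}\label{prop:scale}
For every $r\in(0,1]$ and every $v=\id+U\in L^2(\Omega)$,
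\[
\kappa(r)\,[U]_r^2\le C(n,\Omega,\Omega')\,X,\qquad\text{where }X:=E_\rho(v)+E^r(v)+\|U\|_{L^2(\Omega)}^2 .
\]
\end{proposition}

\begin{proof}
Note that $\kappa(r)\le2$. If $r>R_0$, then $[U]_r^2\le C\|U\|_{L^2}^2$. If $r\le R_0$, then splitting $U=(v_r-\id)+(v-v_r)$ gives $[U]_r^2\le C\int_V(|\nabla v_r-I|^2+a_r)$. It therefore suffices to prove
\begin{equation}\label{eq:goal}
\kappa(r)\int_V|\nabla v_r-I|^2\le CX\qquad\text{for }r\le R_0 .
\end{equation}
The left side is at most $C(1+E^r(v))$. So we may assume that $\|U\|_{L^2}$ is small enough to ensure $|\nabla v_{R_0}-I|\le\frac12$ on $V$.

Consider all folded balls with center in $V$ and radius in $[r,R_0]$. By Vitali's lemma there are disjoint balls $B_i$ among them, of radii $\tau_i$, whose dilates $5B_i$ cover them all. Let $x\in V\setminus\bigcup5B_i$. By \eqref{eq:notfolded}, the continuous path $t\mapsto\nabla v_t(x)$, $t\in[r,R_0]$, stays within $\frac12$ of $\On$. It ends within $\frac12$ of $I$. Hence $\dist(\nabla v_r(x),\SO)=d_r(x)$. At every other point, $\dist(\nabla v_r,\SO)\le d_r+2\sqrt n$. By \eqref{eq:FJM} there is $A\in\SO$ with
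\[
\int_V|\nabla v_r-A|^2\le C\Big(E^r(v)+\sum_i\tau_i^n\Big).
\]
Testing $\nabla v_r-I$ against a fixed bump function shows that $|A-I|\le C\|\nabla v_r-A\|_{L^2(V)}+C\|U\|_{L^2}$. So \eqref{eq:goal} follows once we show that $\kappa(r)\sum\tau_i^n\le CX$.

Since $|h(x,y)|\le|U(x)-U(y)|$, we have $E^{R_0}(v)\le C\|U\|_{L^2}^2$. Proposition~\ref{prop:packing} with $R=R_0$ thus gives $\sum\tau_i^{n+1}\le CX$. Using this for $R>R_0$, and the proposition itself for $R\le R_0$, we get
\[
\sum_i\tau_i^n\min\Big\{\frac R{\tau_i},\frac{\tau_i}R\Big\}\le C\big(E^R(v)+X\big)\qquad\text{for all }R\in(0,1].
\]
Integrate with respect to $\dd\nu(R)$ and use \eqref{eq:layer}. Since $\tau_i\ge r$, we conclude that
\[
\kappa(r)\sum_i\tau_i^n\le\sum_i\tau_i^n\big(\tau_i+Y(\tau_i)\big)\le CX .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigidity}]
Replacing $v$ by $\psi^{-1}\circ v$, we may take $\psi=\id$. The function $\kappa$ is nondecreasing, so $\int\kappa(r)\rho^r(z)\dd\nu(r)\ge\kappa(|z|)\rho(z)$. Integrating Proposition~\ref{prop:scale} with respect to $\dd\nu(r)$ proves the first claim.

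Suppose now that $U=0$ outside $\Omega'$. For $r\le R_0$ apply Lemma~\ref{lem:tension} to $Z=\phi_r*U$ and $f=d_r\one_V$. With Lemma~\ref{lem:moll} this gives $\|U\|_{L^2}^2\le CE^r(v)$. The same bound holds for $r\in(R_0,1]$, because then $E^{R_0}\le CE^r$. Integrate with respect to $\nu$ once more.
\end{proof}

\section{Justification of classical linear elasticity}\label{sec:justification}

Let $\nu_k$ be the measure associated with $\rho_k$. If $r>t$, then $|z|^2\rho^r$ has mass at least $\frac12$ outside $B(0,t/2)$. Since the kernels localize, it follows that there are $t_k\to0$ with $\nu_k((0,t_k])\to1$.

Define $\cE_k^r(u;\cA)$ like $\cE_k(u)$, with $\rho^r$ in place of $\rho_k$ and $\cA$ in place of $\Omega$. We omit $\cA$ when $\cA=\Omega$. Then
\[
\cE_k(u)=\int\cE_k^r(u)\dd\nu_k(r),\qquad c_0E^r(\id+\eps_ku;\cA)\le\eps_k^2\,\cE_k^r(u;\cA).
\]
We often drop the index $k$ from $\eps_k$ and from length scales, and we write $\hat z=z/|z|$.

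\subsection{Compactness}

\begin{proof}[Proof of Theorem~\ref{thm:compact}]
Fix an open set $V$ with $G\Subset V\Subset\Omega$. Let $k$ be large and $\cE_k(u)<\infty$. There is $r\le t_k$ with $\cE_k^r(u)\le2\cE_k(u)$. Put $v=\id+\eps u$ and $Z=\phi_r*(u-g)\in C_c^\infty(V)$. Then $\nabla^sZ\le fI$ with $f=(d_r/\eps+\operatorname{Lip}g)\one_V$. By Lemma~\ref{lem:moll},
\[
\|f\|_{L^2}^2+r^{-2}\|u-g-Z\|_{L^2}^2\le C(1+\cE_k(u)).
\]
Lemma~\ref{lem:tension} now gives the $L^2$ bound.

The matrix $fI-\nabla^sZ$ is positive semidefinite, and its trace has integral $n\int f$. Hence $\|\nabla^sZ\|_{L^1}\le C\|f\|_{L^2}$. Along a sequence with bounded energy the fields $Z$ are therefore bounded in $BD(\Omega)$, which embeds compactly in $L^1(\Omega)$ \cite{Temam}. They are also bounded in $L^q$ for some $q>2$, by $|Z|\le C\Phi$ and Young's inequality. So they are precompact in $L^2$. Since $r\to0$, the sequence itself is precompact.
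\end{proof}

\subsection{$\Gamma$-convergence}

We prove the lower bound one scale at a time.

\begin{lemma}\label{lem:single}
Let $u_k\to u$ in $L^2(\Omega)$ and $r_k\to0$, with $\cE_k(u_k)+\cE_k^{r_k}(u_k)$ bounded. On $\Omega_{r_k}$ set
\[
z_k:=\phi_{r_k}*u_k,\qquad F_k:=I+\eps_k\nabla z_k,\qquad S_k:=\eps_k^{-1}\big((F_k^TF_k)^{1/2}-I\big),
\]
and extend $S_k$ by zero. Along a subsequence, $S_k\rightharpoonup S$ in $L^2(\Omega)$ and the following hold.
\begin{enumerate}[\upshape(i)]
\item $\int_V|F_k-I|^2=O(\eps_k)$ for every open $V\Subset\Omega$.
\item $\liminf_k\cE_k^{r_k}(u_k;\cA)\ge\int_\cA Q(S)$ for every open $\cA\subset\Omega$.
\item $S$ is admissible for $u$.
\item If $\kappa_k(r_k)/\eps_k\to\infty$, then $S=\nabla^su$ and $u\in H^1(\Omega)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Lemma~\ref{lem:moll} for $v=\id+\eps u_k$ gives $\int_{\Omega_r}a_r\le C\eps^2$. Since $|S_k|=d_r/\eps$, the fields $S_k$ are bounded in $L^2$. To prove (i), multiply \eqref{eq:trace} with $A=I$ by a cutoff function, and integrate the term $\tr(I-F_k)=-\eps\Div z_k$ by parts.

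Fix an open set $V\Subset\cA$. For $(x,\xi)\in V\times B(0,1)$ define
\[
q_k:=\frac{u_k(x+r\xi)-u_k(x)}r,\qquad N_k:=q_k-\nabla z_k(x)\xi,\qquad p_k:=\frac{|\xi+\eps q_k|-|\xi|}\eps .
\]
Taylor's formula for $v_r$ gives
\[
\eps|N_k|\le r^{-1}|v-v_r|(x+r\xi)+r^{-1}|v-v_r|(x)+r\int_0^1|\nabla^2v_r|(x+tr\xi)\dd t .
\]
So $N_k$ is bounded in $L^2(V\times B(0,1))$. Both $q_k$ and $\nabla z_k\,\xi$ tend to $\nabla u\,\xi$ in distributions. Hence $N_k\rightharpoonup0$ in $L^2$.

We have $\xi+\eps q_k=F_k\xi+\eps N_k$ and $|F_k\xi|=|\xi+\eps S_k\xi|$. Applying the identity $|a+b|-|a|=\frac{2a+b}{|a+b|+|a|}\cdot b$ twice, we obtain
\[
p_k=\vartheta_k\cdot N_k+\vartheta_k'\cdot S_k\xi,\qquad|\vartheta_k|,|\vartheta_k'|\le1 .
\]
Here $\vartheta_k,\vartheta_k'\to\hat\xi$ in measure, because $F_k\to I$, $\eps N_k\to0$ and $\eps S_k\to0$ in $L^2$. Therefore $p_k\rightharpoonup\hat\xi\cdot S\xi$ in $L^2$.

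There is a Borel function $0\le\beta\le1$ with $W(t)\ge\frac\mu2\beta(t)^2t^2$ and $\beta(t)\to\beta(0)=1$ as $t\to0$. Thus
\[
\cE_k^r(u_k;\cA)\ge\frac{\mu c_n}2\int_V\int_{B(0,1)}\beta(\eps p_k/|\xi|)^2\,p_k^2\dd\xi\dd x .
\]
The factor $\beta(\eps p_k/|\xi|)$ is bounded and tends to $1$ in measure. By weak lower semicontinuity, the lower limit of the right side is at least $\int_VQ(S)$. Letting $V$ exhaust $\cA$ proves (ii).

Finally, for unit vectors $a$ we have $0\le|a+b|-1-a\cdot b\le|b|^2/2$. Hence
\[
0\le|\xi|\,p_k-\xi\cdot q_k\le\tfrac\eps2|q_k|^2 .
\]
In the limit, $\xi\cdot(S-\nabla^su)\xi\ge0$ in distributions. Equality holds on $V$ if $\eps\|q_k\|_{L^2}^2\to0$. This is the case for $V\Subset\omega$, where $q_k$ is bounded, and (iii) follows. For general $V$, Proposition~\ref{prop:scale} with $V\Subset\Omega'$ and $U=\eps u_k$ gives
\[
\eps_k\|q_k\|_{L^2}^2\le C\eps_k[u_k]_{r_k}^2\le C\eps_k/\kappa_k(r_k).
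\]
Together with Korn's inequality this proves (iv).
\end{proof}

Let $\tau_k(\Lambda)$ be the largest $\tau>0$ with $\tau+Y_k(\tau)\le\Lambda\eps_k$. It exists because $Y_k$ is continuous and $Y_k(0^+)=0$. Then $\kappa_k(r)\le\Lambda\eps_k$ if and only if $r\le\tau_k(\Lambda)$. So the integral in \eqref{H} equals
\[
\theta_k(\Lambda):=\int_{B(0,\tau_k(\Lambda))}\gamma_k\ \ge\ \nu_k\big((0,\tau_k(\Lambda)]\big).
\]

\begin{lemma}\label{lem:liminf}
Assume \eqref{H}. If $u_k\to u$ in $L^2(\Omega)$, then $\liminf_k\cE_k(u_k)\ge(1-\theta)\cN(u)+\theta\cT(u)$.
\end{lemma}

\begin{proof}
We may assume that $\cE_k(u_k)$ is bounded. Choose $\Lambda_k\to\infty$ so slowly that $\theta_k(\Lambda_k)\to\theta$. The intervals $I_k=(\tau_k(\Lambda_k),t_k]$ satisfy $\liminf_k\nu_k(I_k)\ge1-\theta$, and $\kappa_k>\Lambda_k\eps_k$ on $I_k$. Applying Lemma~\ref{lem:single} to nearly optimal choices of $r$ gives
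\[
\liminf_k\inf_{r\le t_k}\cE_k^r(u_k)\ge\cT(u),\qquad\liminf_k\inf_{r\in I_k}\cE_k^r(u_k)\ge\cN(u).
\]
Integrate with respect to $\nu_k$, and use $\cT\le\cN$ and $\nu_k((0,t_k])\to1$.
\end{proof}

We turn to the upper bound. Let $u:\R^n\to\R^n$ be Lipschitz and put $b(x,z)=\hat z\cdot(u(x+z)-u(x))/|z|$. Then $b$ is bounded, and
\begin{equation}\label{eq:b}
\e[\id+\eps u](x+z,x)=\eps\,b(x,z)+O(\eps^2),\qquad\lim_{z\to0}\|b(\cdot,z)-\hat z\cdot\nabla^su\,\hat z\|_{L^2(\Omega)}=0 .
\end{equation}
In particular, $\limsup_k\cE_k(u)\le\cN(u)$ for Lipschitz $u\in L^2_g$. The next proposition adds pleats to $u$.

\begin{proposition}\label{prop:pleats}
Let $u\in L^2_g$ be Lipschitz, and let $P=\sum_{j=1}^N\alpha_j\,\xi_j\otimes\xi_j$ with $|\xi_j|=1$ and $0\le\alpha_j\in C_c^\infty(G)$. Let $0<\tau_k\le\eps_k$ and $\theta_k=\int_{B(0,\tau_k)}\gamma_k$. For large $k$ there are $u_k\in L^2_g$ with $\|u_k-u\|_{L^\infty}\le C\tau_k/\eps_k$ and
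\[
\cE_k(u_k)\le\theta_k\int_\Omega Q(\nabla^su+P)+(1-\theta_k)\,\cN(u)+C\,\frac{\tau_k+Y_k(\tau_k)}{\eps_k}+o(1).
\]
The constant $C$ does not depend on the sequences $\eps_k$, $\tau_k$ and $\rho_k$.
\end{proposition}

\begin{proof}
Let $L=\tau/\eps\le1$, and let $\sigma_j(x)\in[0,L)$ be the remainder of $x\cdot\xi_j$ modulo $L$. Define the Lipschitz maps
\[
T_j(x):=x+\min\big\{\eps\alpha_j(x)\sigma_j(x),\ 2(L-\sigma_j(x))\big\}\,\xi_j .
\]
The map $T_j$ is smooth away from $\Sigma_j=\{\sigma_j=0\}\cup\{\sigma_j=2L/(2+\eps\alpha_j)\}$. This set consists of two graphs of slope $O(\eps)$ in each period. On the pleats $\{\sigma_j>2L/(2+\eps\alpha_j)\}$ we have $\nabla T_j=I-2\xi_j\otimes\xi_j\in\On$. The pleats lie within distance $C_1\tau$ of $\Sigma_j$ for some $C_1\ge1$. Off the pleats,
\[
\nabla T_j=I+\eps\alpha_j\,\xi_j\otimes\xi_j+O(\eps L).
\]
Thus $\operatorname{Lip}T_j\le1+C\eps$ and $|T_j-\id|\le C\tau\le L$. The map $T_j$ preserves each line parallel to $\xi_j$. On such a line its slope has modulus at least $\frac12$, and it has at most two turning points per period. So it has bounded multiplicity, and $|T_j^{-1}(\cA)|\le C|\cA|$ for Borel sets $\cA$.

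Put $v^0=\id+\eps u$, $v^j=T_j\circ v^{j-1}$, $v=v^N$ and $u_k=(v-\id)/\eps$. For large $k$ we have $v=v^0$ on $\omega$, $|v-v^0|\le C\tau$ and $\operatorname{Lip}v^j\le1+C\eps<2$. In particular $-1\le\e[v]\le C\eps$, and so $W(\e[v])\le C|\e[v]|^2$. For $l\le L$ the set
\[
X_l:=\{x\in\Omega:\dist(v^{j-1}(x),\Sigma_j)\le2l\text{ for some }j\}
\]
has measure at most $Cl/L$.

Fix $z$ with $|z|=l$ and abbreviate $\e=\e[v](x+z,x)$. We have three estimates.
\begin{enumerate}[(1)]
\item For all $x\in\Omega$, $\e=\eps\big(b+O(\eps+L/l)\big)$. This follows from \eqref{eq:b} and $|v-v^0|\le C\tau$.
\item For $l\le L$ and $x\notin X_l$, $|\e|\le C\eps$. Indeed, each $T_j$ then changes the length of the bond by a factor $1+O(\eps)$.
\item For $l\le\tau$ and $x\notin X_{C_1\tau}$, $\e=\eps\big(b+\hat z\cdot P(x)\hat z+O(\eps+L)\big)$. Indeed, the successive images of the bond avoid the pleats and stay within $O(\eps)$ of $x$.
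\end{enumerate}
Let $K(z)=\eps^{-2}\int_\Omega W(\e)\dd x$. We use (2) and (3) for $l\le\tau$, then (1) and (2) for $\tau<l\le L$, and (1) for $l>L$. This gives, uniformly in $z$,
\[
K(z)\le o(1)+\begin{cases}
\frac\mu2\int_\Omega(b+\hat z\cdot P\hat z)^2\dd x+CL+Cl/(L\eps^2),&l\le\tau,\\[2pt]
C+C(l/L)(L/l)^2,&\tau<l\le L,\\[2pt]
\frac\mu2\int_\Omega b^2\dd x+CL/l,&l>L .
\end{cases}
\]
The middle line is at most $CL/l$. Note that $l/(L\eps^2)=\eps^{-1}l/\tau$ and $L/l=\eps^{-1}\tau/l$. The claim follows from $\cE_k(u_k)\le\int\gamma_kK$ and \eqref{eq:b}, because $\gamma_k$ is radial and concentrates at $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gamma}]
By Lemma~\ref{lem:liminf} it remains to bound the $\Gamma$-upper limit $\cE''$. We claim that
\begin{equation}\label{eq:limsup}
\cE''(u)\le(1-\theta)\,\cN(u)+\theta\int_\Omega Q(S)\qquad\text{whenever }S\text{ is admissible for }u .
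\end{equation}
Taking the infimum over $S$ then proves the theorem.

First let $u$ be Lipschitz. For $\theta=0$ use the constant sequence. For $\theta>0$ choose $\Lambda_k\to0$ so slowly that $\theta_k(\Lambda_k)\to\theta$, and apply Proposition~\ref{prop:pleats} with $\tau_k=\tau_k(\Lambda_k)$. The fields $P$ allowed there are $L^2$-dense among the positive semidefinite fields that vanish on $\omega$. Letting $P\to S-\nabla^su$ gives \eqref{eq:limsup}.

For general $u$, put $w=u-g$. Take a finite smooth partition of unity $\{\zeta_j\}$ near $\overline G$, subordinate to $G$ and to Lipschitz charts of $\partial G$. In distributions on $\Omega$,
\[
\nabla^s(\zeta_jw)\le\zeta_j(S-\nabla^sg)+\sym(w\otimes\nabla\zeta_j),
\]
and the right sides add up to $S-\nabla^sg$. In each boundary chart, translate both sides by a small vector transversal to $\partial G$. For a collar, choose it so that the supports move into $G$. For $\omega=\emptyset$, choose it so that the inequality holds near $\overline\Omega$. Then mollify, sum over $j$, and add back $g$ and $\nabla^sg$.

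This produces Lipschitz maps $u^m\in L^2_g$ with admissible fields $S^m$, such that $u^m\to u$ and $S^m\to S$ in $L^2$. If $u\in H^1$, then also $u^m\to u$ in $H^1$. Since $\cE''$ is lower semicontinuous, \eqref{eq:limsup} follows.
\end{proof}

\subsection{Convergence of minimizers}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:gamma} shows that (a) implies (b). By Theorem~\ref{thm:compact} and the bound $\limsup_k\cE_k(g)<\infty$, the numbers $m_k$ are bounded for large $k$ and almost minimizers are precompact. So (b) implies (c) and the convergence of $m_k$, by the standard properties of $\Gamma$-convergence \cite[Chapter 7]{DM}.

Suppose that (a) fails. Along a subsequence we then have $\theta_k(\Lambda)\ge\theta_0$ for some $\Lambda,\theta_0>0$. Take $g=0$ and $\varphi\in C_c^\infty(G;\R^n)$ with $\Div\varphi<0$ somewhere. Let $\ell_0=-\Div(DQ(\nabla^s\varphi))$. The Navier solution for the load $t\ell_0$ is $t\varphi$, and $\int\ell_0\cdot\varphi=2\cN(\varphi)$. Write $m_k(t)$ for the infimum with load $t\ell_0$.

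Choose a small nonzero bump function $\alpha\ge0$ supported where $\Div\varphi<0$. Then $P=\alpha I$ satisfies $\int Q(\nabla^s\varphi+P)=\cN(\varphi)-c_2$ with $c_2>0$. For $T\ge\Lambda$, apply Proposition~\ref{prop:pleats} to $\varphi$ and $P$, with $\tau_k=\tau_k(\Lambda)$ and with $T\eps_k$ in place of $\eps_k$. Multiplying the resulting fields by $T$ gives competitors for $m_k(T)$. Hence, for a fixed large $T$,
\begin{equation}\label{eq:gap}
\limsup_km_k(T)\le T^2\big(-\cN(\varphi)-c_2\theta_0+C\Lambda/T\big)<-T^2\cN(\varphi).
\end{equation}

Now suppose that (c) holds. Let $T_j=jT/M$ for $j=0,\dots,M$. Almost minimizers for the load $T_j\ell_0$ converge to $T_j\varphi$. Using them as competitors for the load $T_{j-1}\ell_0$ gives
\[
m_k(T_{j-1})\le m_k(T_j)+\frac{2T}M\,T_j\,\cN(\varphi)+o(1).
\]
Sum over $j$ and use $m_k(0)=0$. We find $\liminf_km_k(T)\ge-(1+1/M)T^2\cN(\varphi)$. For large $M$ this contradicts \eqref{eq:gap}. So (c) implies (a).
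\end{proof}

\section{Further discussions on the threshold}\label{sec:further}

\subsection{Examples}

\begin{proof}[Proof of Corollary~\ref{cor:standard}]
For \eqref{eq:horizon}, the function $\tau Y_k(\tau)=\int\min\{|z|,\tau^2/|z|\}\gamma_k$ is nondecreasing and at most $\delta_k$. At $\tau=t\delta_k$ it equals $\delta_k\,tY(t)$, where $Y$ belongs to the fixed kernel $\rho$. Hence
\[
2\sqrt{tY(t)\,\delta_k}\le\kappa_k(t\delta_k)\le2\sqrt{\delta_k}\qquad\text{for }0<t\le1 .
\]
For \eqref{eq:fractional}, let $\alpha=2(1-s_k)\le\frac12$. Direct integration gives $\frac12\alpha\tau^\alpha\le Y_k(\tau)\le3\alpha\tau^\alpha$ for $\tau\le1$. Hence
\[
\tfrac12\alpha r^\alpha\le\kappa_k(r)\le r+3\alpha\qquad\text{for }0<r\le1 .
\]
Under $\gamma_k$ the quantity $|z|^\alpha$ is uniformly distributed on $(0,1)$. In particular, $\{|z|\le\alpha\}$ has mass $\alpha^\alpha\to1$.

In both cases, $\kappa_k(|z|)/\eps_k^*$ stays between two positive constants outside a set of arbitrarily small $\gamma_k$-mass. So \eqref{H} holds with $\theta=0$ if and only if $\eps_k/\eps_k^*\to0$. It holds with $\theta=1$ if $\eps_k/\eps_k^*\to\infty$. Now apply Theorems~\ref{thm:main}--\ref{thm:gamma}.
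\end{proof}

Every intermediate value of $\theta$ occurs. For $\rho_k=\theta\rho^{\eps_k^4}+(1-\theta)\rho^{\sqrt{\eps_k}}$ we have $Y_k(\eps_k^2)=o(\eps_k)$. Together with $\kappa_k(r)\ge r$, this gives \eqref{H}.

\subsection{The critical horizon}

We use Dal Maso's closure theorem \cite[Theorem 11.3]{DMgbd} in the following form. Let $V$ be bounded and open, and let $w_k\in SBD(V)$ converge to $w$ in $L^1$. Suppose that $\nabla^s_aw_k$ is equi-integrable and $\cH^{n-1}(J_{w_k})$ is bounded. Then $w\in GSBD(V)$, $\nabla^s_aw_k\rightharpoonup\nabla^s_aw$ in $L^1$, and $\cH^{n-1}(J_w)\le\liminf_k\cH^{n-1}(J_{w_k})$.

\begin{proof}[Proof of Theorem~\ref{thm:critical}]
(i) We have $\cE_k=\int\cE_k^{t\delta_k}\dd\nu(t)$. By Fatou's lemma it suffices to fix $t\in(0,1]$ and to prove the claim for $\cE_k^r$, where $r=t\delta_k$, with surface constant $ct\lambda$. Pass to a subsequence along which $\cE_k^r(u_k)$ tends to its lower limit, which we may assume finite. We use the notation of Lemma~\ref{lem:single}, and the function $\chi$ of \eqref{eq:chi} for $v=\id+\eps u_k$.

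Let $V\Subset\cA\subset\Omega$ be open. By the coarea formula and Lemma~\ref{lem:moll}, some superlevel set $M_k$ of $\chi$, at a level in $(0,\frac12)$, satisfies
\[
\operatorname{Per}(M_k;V)\le\frac Cr\int_Va_r\le C\,\frac{\eps^2}r\,\cE_k^r(u_k;\cA).
\]
On $M_k$ we have $|F_k-I|>\frac12$, so $|M_k\cap V|\to0$. Off $M_k$, the orthogonal matrix nearest to $F_k$ lies in $\SO$.

Consider the null Lagrangian $\Psi(X)=(\tr X)^2-\tr(X^2)$. It can be written as
\[
\Psi(X)=(\tr X)^2-2|\sym X|^2+|X|^2 .
\]
Let $X=A-I$ with $A\in\On$. Then $\sym X\le0$, so $(\tr X)^2\ge|\sym X|^2$ and $\Psi(X)\ge0$. If $A\in\SO$, the nonzero eigenvalues of $\sym X$ come in equal pairs. In that case $(\tr X)^2\ge2|\sym X|^2$ and $\Psi(X)\ge|X|^2$. Comparing $F_k$ with a nearest orthogonal matrix, we obtain
\[
(1-\one_{M_k})\,|F_k-I|^2\le2\Psi(F_k-I)+Cd_r|F_k-I| .
\]
With $w=\eps z_k$ we have $\Psi(F_k-I)=\Div(w\Div w-\nabla w\,w)$. Integrate against a cutoff function and use Lemma~\ref{lem:single}(i). This gives
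\[
\int_{V\setminus M_k}|F_k-I|^2\le C\eps^{3/2}.
\]
Since $|\nabla^sz_k-S_k|\le C|F_k-I|^2/\eps$, it follows that $\|\nabla^sz_k-S_k\|_{L^1(V\setminus M_k)}\to0$.

The closure theorem therefore applies to $w_k=z_k\one_{V\setminus M_k}$. It gives $u\in GSBD(V)$ and $\nabla^s_au=S$, together with a bound on $\cH^{n-1}(J_u\cap V)$. By Lemma~\ref{lem:single}(iii), $S-\nabla^su$ is a positive semidefinite measure. Hence $u\in BD_{loc}$, and so $u\in SBD_{loc}$. The sign of the jump part gives $\sym([u]\otimes\mathbf n_u)\le0$, which means $[u]=-|[u]|\,\mathbf n_u$.

With Lemma~\ref{lem:single}(ii), we have shown for every open $\cA\subset\Omega$ that
\[
\liminf_k\cE_k^r(u_k;\cA)\ge\max\Big\{\int_\cA Q(\nabla^s_au),\ ct\lambda\,\cH^{n-1}(J_u\cap\cA)\Big\}.
\]
The energy is superadditive on disjoint sets. Apply this bound to a thin neighborhood of a compact subset of $J_u$ and to the complement of its closure, and add. This proves (i).

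(ii) Let
\begin{equation}\label{eq:onepleat}
T_k(x):=x-\min\{\eps a(x),\,2(x\cdot\xi-t)_+\}\,\xi,
\end{equation}
and put $v=T_k\circ(\id+\eps u^0)$ and $u_k=(v-\id)/\eps$. Then $u_k\in L^2_g$ for large $k$, $u_k\to u$ in $L^2$, and $\operatorname{Lip}v\le1+O(\eps)$. In particular $W(\e[v])\le C(W)$.

The boundary of the pleat $\{0<2(x\cdot\xi-t)<\eps a\}$ lies in $\supp a$ and in two graphs of slope $O(\eps)$. Let $X$ be the set of points that $\id+\eps u^0$ maps to within $2\delta_k$ of this boundary. Then
\[
|X|\le C(n)\,\delta_k\big(\cH^{n-1}(\{x\cdot\xi=t\}\cap\supp a)+o(1)\big).
\]
The bonds starting in $X$ account for the surface term. All other bonds have $\e[v]=O(\eps)$. On compact sets disjoint from $\{x\cdot\xi=t\}$, the difference $u_k-u$ tends to zero in the Lipschitz norm. So by \eqref{eq:b} these bonds contribute at most $\int_\Omega Q(\nabla^s_au)+o(1)$.
\end{proof}

\begin{remark}
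For $\rho=\rho^\delta$, Proposition~\ref{prop:scale} gives $[v-\id]_\delta^2\le C\delta^{-1/2}(E_\rho(v)+\|v-\id\|_{L^2}^2)$. The exponent is optimal. Indeed, take the map \eqref{eq:onepleat} with $\eps=\sqrt\delta$ and with a nonempty pleat inside $\Omega'$. Both terms in the parentheses are $O(\delta)$, while the left side is at least $c\sqrt\delta$.
\end{remark}

\subsection{Free boundaries}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
Assume $\eps_k/\delta_k\to0$. Then \eqref{H} holds with $\theta=0$, and the lower bound follows from Theorem~\ref{thm:gamma} without constraint. The upper bound follows from \eqref{eq:b}, since Lipschitz maps are dense in $L^2_g\cap H^1(\Omega)$ when $\omega$ is a Lipschitz domain. It remains to prove equicoercivity.

We first adapt the mollifier to the boundary. By the cone condition, there are a finite smooth partition of unity $\{\zeta_j\}$ on $\overline\Omega$ and balls $B_j\subset B(0,1/4)$ such that $x-rB_j\subset\Omega$ for all $x\in\overline\Omega\cap\supp\zeta_j$ and all small $r$. Choose signed functions $\phi^j\in C_c^\infty(B_j)$ with integral $1$ and vanishing first moments. Redefine $v_r=\sum_j\zeta_j\,(\phi^j_r*v)$ on all of $\Omega$. This operator fixes affine maps. Hence the proof of Lemma~\ref{lem:moll}, with Lemma~\ref{lem:ball} applied on the sets $\Omega\cap B(x_0,r/2)$, gives $\int_\Omega a_r\le CE^r(v)$.

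Fix $t>0$ such that $\rho>0$ on $\{|z|=t\}$, and let $r=t\delta_k$. Then $\rho^r\le C\rho_k$, so $E^r(v)\le C\eps^2\cE_k(u)$ for $v=\id+\eps u$. Let $q=n/(n-1)$. The bounds \eqref{eq:chi} and \eqref{eq:chibar} now hold on $\Omega$, with $\tau=1$. With the Sobolev--Poincar\'e inequality they show that one of $\|\chi\|_{L^q}$ and $\|1-\chi\|_{L^q}$ is at most $CE^r(v)/r$. By \eqref{eq:FJM} there is $\psi\in\sR$ with
\[
\|v_r-\psi\|_{W^{1,q}(\Omega)}+r^{-1}\|v-v_r\|_{L^2(\Omega)}\le C\big(E^r(v)^{1/2}+E^r(v)/r\big).
\]
For $n\le3$, the space $W^{1,q}(\Omega)$ embeds compactly in $L^2(\Omega)$. Since $v=\id+\eps g$ on $\omega$, and all norms on affine maps are equivalent, we may replace $\psi$ by $\id$ at an additional cost $C\eps$. Dividing by $\eps$ gives
\[
\|u_r\|_{W^{1,q}(\Omega)}+r^{-1}\|u-u_r\|_{L^2(\Omega)}\le C\Big(1+\cE_k(u)^{1/2}+\frac{\eps_k}{\delta_k}\,\cE_k(u)\Big).
\]
As $\eps_k/\delta_k\to0$, an upper bound on $\cE_k(u_k)-\sL(u_k)$ implies one on $\cE_k(u_k)$. The sequence $u_k$ is then precompact in $L^2$. This proves the first assertion.

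For the second, suppose $\delta_k\le C\eps_k$ along a subsequence. Choose a half-space $\{x\cdot\xi>t\}$, with $|\xi|=1$, that meets $\Omega$ and misses $\omega$. Let $u_k=-2\eps_k^{-1}(x\cdot\xi-t)_+\,\xi$. Only the bonds crossing the fold are strained, so $\cE_k(u_k)\le C\delta_k/\eps_k^2\le C/\eps_k$. For $\ell=-T\xi$ we have $\sL(u_k)=cT/\eps_k$ with $c>0$. If $T$ is large, then $m_k\to-\infty$ along the subsequence.
\end{proof}

\end{document}
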